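\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}

\title{Omitted Values of Gap Series in the Unit Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(z)=\sum a_kz^{n_k}$ be analytic and of order $\rho>0$ in the unit
disc. We ask when the sparseness of the exponents forces $f$ to take every
complex value, which is the subject of a problem of L.~R.~Sons.
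If the $n_k$ are values of a polynomial of degree at least~$2$, we prove that
$f$ takes every value infinitely often in every sector, however small $\rho$
may be. Jacobi's theta function shows that $\rho=0$ must be excluded.
For $n_k=\lfloor k^\alpha\rfloor$ we reach the same conclusion when $\rho$
exceeds an explicit bound, which is less than~$3$ for every $\alpha>1$.
On the other hand, the condition $\#\{k : n_k\le t\}=O(t^{1-\beta})$ rules out
omitted values if and only if $\rho>(1-\beta)/\beta$, and there are zero-free
series of order $(1-\beta)/(1+\beta)$ whose gaps are eventually larger
than~$n_k^\beta$. Thus the answer depends on the arithmetic of the exponents:
there is a zero-free series of order $1/3$ with $n_k=k^2+O(k)$, and none of
positive order with $n_k=k^2$.
\end{abstract}

\maketitle

This paper is about the values taken in $\D=\{|z|<1\}$ by a convergent
\emph{gap series}
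\begin{equation}\label{eq:f}
f(z)=\sum_{k\ge1}a_kz^{n_k},\qquad
\La=\{n_1<n_2<\cdots\}\subset\Z_{\ge0}.
\end{equation}
The coefficients are arbitrary complex numbers, and some may vanish. The
\emph{order} of $f$ is
\[
\rho=\limsup_{r\to1}
\frac{\log^+\log^+\max_{|z|=r}|f(z)|}{-\log(1-r)}\in[0,\infty].
\]
We say that $f$ has the \emph{Picard property} if it takes every complex value
infinitely often in every sector $\{z\in\D : \theta_1<\arg z<\theta_2\}$.

An unbounded series with Hadamard gaps takes every value infinitely often
(Murai~\cite{Mu}). With smaller gaps some growth has to be assumed, and two
sufficient conditions are classical; we follow the account in~\cite{HL}. The
first, implicit in the work of Wiman, is $n_{k+1}-n_k\ge n_k^\beta$ with
$\beta>(2+\rho)/(2+2\rho)$. The second, due to Sons~\cite{So}, is
\begin{equation}\label{eq:dens}
\#\big(\La\cap[0,t]\big)=O(t^{1-\beta}),\qquad 0<\beta<1,
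\end{equation}
together with $\rho>(1-\beta)/\beta$. For the squares this requires $\rho>1$,
and for $n_k=\lfloor k^\alpha\rfloor$ it requires $\rho>1/(\alpha-1)$. The cases
left out are the subject of Sons's Problem~5.37 in the collection of Hayman and
Lingham~\cite{HL}, whose update names the 1975 paper~\cite{NS} as the best result
so far.

We shall see that, under~\eqref{eq:dens} alone, a value can be omitted in
\emph{every} remaining case (Theorem~\ref{thm:dens}), and that even regularly
spaced exponents do not prevent this (Theorem~\ref{thm:sep} and
Corollary~\ref{cor:reg}). For polynomial exponents, by contrast, every positive
order gives the Picard property (Theorem~\ref{thm:poly}). This covers the
partial theta series $\sum a_kz^{k^2}$ with arbitrary coefficients. For
$\lfloor k^\alpha\rfloor$ with non-integer~$\alpha$ our result is partial: we
lower the bound $1/(\alpha-1)$ for every~$\alpha$, to a quantity that stays
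bounded as $\alpha\to1$ (Theorem~\ref{thm:PS}), but we do not reach all
$\rho>0$.

All the positive results come from one fact. An omitted value produces a large
vector space of trigonometric polynomials, with frequencies in~$\La$, that are
exponentially small on a common set. The arithmetic of~$\La$ then limits the
dimension of this space.

\section{From an omitted value to a space of small polynomials}

Write $\ex(s)=\ee^{2\pi\I s}$ and $\T=\R/\Z$, and let $\|\cdot\|$ be the norm of
$L^2(\T)$. The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ may depend
on~$f$ and on the other fixed data, but never on the large parameters $A$
and~$N$.

\begin{thm}\label{thm:space}
Suppose that the series~\eqref{eq:f} has order $\rho>\nu>0$ and does not have
the Picard property. Put $\kappa=\nu/(1+\nu)$. Then there are $c>0$ and a
sequence of pairs of real numbers $(A,N)$, with $N\to\infty$ and
$N^\kappa\le A\le N$, for which the following holds. With the notation
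\[
y=A/N,\qquad \La_N=\La\cap[cN,N/c],
\]
there exist
\begin{itemize}
\item a union $E\subset\T$ of at most $1/y$ intervals, with $|E|\ge c$,
\item a vector space $S$ of trigonometric polynomials with frequencies
in~$\La_N$, with $\dim S=\lfloor A/\log^2N\rfloor$,
\end{itemize}
such that
\begin{equation}\label{eq:small}
|g(x)|\le\ee^{-A/20}\|g\|\qquad
\text{for $g\in S$ and $\operatorname{dist}(x,E)\le cy$.}
\end{equation}
\end{thm}

The proof has three steps. Decreasing $c$ weakens every assertion of the
theorem, so we may do so freely.

\subsubsection*{Choice of the scales}

Let $w$ be a value that $f$ takes only finitely often in some sector, and put
$F(s)=f(\ex(s))-w$ and $u=\log|F|$. There are $t_0>0$ and a closed interval~$I$,
of length less than~$1$, such that $u$ is harmonic near
$\{x+\I t : x\in I,\ 0<t\le t_0\}$. The function $B(t)=\max_xu(x+\I t)$ is
continuous and decreasing, and tends to $+\infty$ as $t\to0$. For large~$j$,
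define $h_j$ by $B(h_j)=10^j$ and put $y_j=h_j-h_{j+1}$.

If the sequence $10^{j/\nu}y_j$ were bounded, we would have
$h_j=\sum_{i\ge j}y_i\ll10^{-j/\nu}$, hence $B(t)\ll t^{-\nu}$, contrary to
$\rho>\nu$. So infinitely many of its terms are at least~$1$ and at least as
large as the preceding term. For such an index~$j$ we set
\[
A=10^j,\qquad h=h_j,\qquad y=y_j,\qquad N=A/y .
\]
Then $A\ge y^{-\nu}$, that is, $A\ge N^\kappa$. With $\lambda=10^{1/\nu}$ we also
have
\begin{equation}\label{eq:B}
B(h-y)=10A,\qquad B(h)=A,\qquad B(h+\lambda y)\le A/10 .
\end{equation}
Both $h$ and $y$ tend to~$0$, and we always take $j$ large enough.

\subsubsection*{Many discs on which $F$ is small}

Let $I'$ be the middle half of~$I$, and $I''$ the middle half of~$I'$. The
function $v=A-u$ is harmonic and non-negative on $I\times[h,t_0]$. At the centre
of the rectangle $I\times(0,t_0)$ it equals $A+O(1)$. Seen from that point, the
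harmonic measure of $I\times(t,t_0)$ has density bounded below on
$I'\times\{t\}$, uniformly for $0<t\le t_0/4$. Therefore
\begin{equation}\label{eq:L1}
\int_{I'}v(x+\I t)\,\dd x\ll A\qquad(h\le t\le t_0/4).
\end{equation}

Fix $R\ge2\lambda$, and let $X$ be the set of $x\in I''$ such that $u>A/2$ on the
whole segment $[x-Ry,x+Ry]+\I h$. For $x\in X$, consider the upper half-disc
having this segment as its diameter. Seen from $x+\I(h+\lambda y)$, the harmonic
measure on the half-circle has density $O(\lambda/R)$ with respect to the angle.
Since $v<A/2$ on the diameter, \eqref{eq:B} gives
\[
\frac{9A}{10}\le v\big(x+\I(h+\lambda y)\big)
\le\frac A2+O\Big(\frac{\lambda}{R}\Big)
\int_0^\pi v\big(x+\I h+Ry\,\ee^{\I\theta}\big)\,\dd\theta .
\]
Integrating over $x\in X$ and using~\eqref{eq:L1}, we get $|X|\ll1/R$, with a
constant independent of~$R$. We fix $R$ so that $|X|\le|I''|/2$.

Let $\{x_i\}$ be a maximal $y$-separated subset of
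$\{x\in I' : u(x+\I h)\le A/2\}$. Every point of $I''\setminus X$ lies within
$(R+1)y$ of some~$x_i$. The number of the $x_i$ is therefore $\gg1/y$, and it is
at most $1/y$. On the disc of radius~$y$ about $x_i+\I h$, the function $10A-u$
is harmonic and non-negative, and its value at the centre is at least $9.5A$. By
Harnack's inequality,
\begin{equation}\label{eq:discs}
u(s+\I h)\le0.6A\qquad\text{for}\quad|s-x_i|\le y/200 .
\end{equation}
We take for $E$ the union of the intervals $[x_i-y/800,\,x_i+y/800]$, so that
$|E|\gg1$.

\subsubsection*{Differentiation}

Write $F(s+\I h)=\sum b_n\ex(ns)$, where $n$ runs over $\La\cup\{0\}$. By
\eqref{eq:B} and Cauchy's inequalities,
\[
|b_n|\le\min\big(\ee^{A/10+2\pi n\lambda y},\ \ee^{10A-2\pi ny}\big).
\]
If $c$ is small, it follows that the terms with $n\notin[cN,N/c]$ contribute
$O(N\ee^{A/5})$ in the strip $|\operatorname{Im}s|\le y/2$. Put
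$G(s)=\sum_{n\in\La_N}b_n\ex(ns)$, and recall that $\log N\ll\log A$. Then
$|G|\le\ee^{0.7A}$ on the discs of~\eqref{eq:discs}. Moreover, since $B(h)=A$,
some $n^*\in\La_N$ satisfies $|b_{n^*}|\ge\ee^{0.9A}$.

Let $d=\lfloor A/\log^2N\rfloor$, so that $N^{O(d)}=\ee^{o(A)}$. For a polynomial
$P$ of degree less than~$d$, let $|P|$ be the largest modulus of its
coefficients, and put
\[
G_P(s)=P\Big(\frac1{2\pi\I}\frac{\dd}{\dd s}\Big)G(s)
=\sum_{n\in\La_N}P(n)\,b_n\,\ex(ns).
\]
Cauchy's inequalities on discs of radius $y/400$ give
\begin{equation}\label{eq:upper}
|G_P(x)|\le|P|\,\ee^{0.7A+o(A)}\qquad
\text{for real $x$ with $\operatorname{dist}(x,E)\le y/800$.}
\end{equation}

The set $Z=\{n\in\La_N : |b_n|\ge\ee^{0.8A}\}$ has more than $d$ elements.
Otherwise we could take for $P$ the monic polynomial whose roots are the points
of $Z\setminus\{n^*\}$. It satisfies $|P(n^*)|\ge1$, while $|P|$ and
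$\max_{\La_N}|P(n)|$ are at most $\ee^{o(A)}$. This would give
$|G_P|\ge\ee^{0.9A}-\ee^{0.8A+o(A)}$ on the whole real line, which
contradicts~\eqref{eq:upper}.

Now let $P$ be any polynomial of degree less than~$d$. Lagrange interpolation at
$d$ points of~$Z$, which are distinct integers of size $O(N)$, shows that
$|P|\le\ee^{o(A)}\max_{n\in Z}|P(n)|$. Hence
\[
\|G_P\|\ge|P|\,\ee^{0.8A-o(A)} .
\]
The $G_P$ thus form a space $S$ of dimension~$d$, and \eqref{eq:small} follows
from~\eqref{eq:upper}. This proves Theorem~\ref{thm:space}. \qed

\medskip

The trivial bound $\dim S\le\#\La_N$ already has a consequence.

\begin{cor}\label{cor:sons}
If \eqref{eq:dens} holds and $\rho>(1-\beta)/\beta$, then $f$ has the Picard
property.
\end{cor}

Indeed, $\nu<\rho$ can then be chosen so that $\kappa>1-\beta$. This is the range
of Sons's theorem (see~\cite{So,NS}), and we record it only because it will turn
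out to be sharp.

\section{The role of differences}

In this section and the next, we suppose that $f$ does not have the Picard
property, and we keep the notation of Theorem~\ref{thm:space}. Put
$\varphi_m=|\widehat{1_E}(m)|^2$. Then
\begin{equation}\label{eq:phi}
\sum_m\varphi_m\le1,\qquad
\sum_{|m|\ge H}\varphi_m\ll\frac1{yH}\quad(H\ge1).
\end{equation}
For the second bound, average over $0\le t\le1/H$ the inequality
\[
\sum_m\varphi_m\,|\ex(mt)-1|^2=|E\,\triangle\,(E+t)|\le 2t/y .
\]

If $g$ has its frequencies in~$\La_N$, then
$\int_E|g|^2=|E|\,\|g\|^2+\langle T\hat g,\hat g\rangle$, where $T$ is the matrix
indexed by~$\La_N$ with zero diagonal and off-diagonal entries
$\widehat{1_E}(n-n')$. By~\eqref{eq:small}, we have $\|T\hat g\|\ge c/2$ for every
$g\in S$ of norm~$1$. Summing over an orthonormal basis of~$S$, we see that the
squared Hilbert--Schmidt norm of~$T$ is at least $(c/2)^2\dim S$. In other words,
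\begin{equation}\label{eq:HS}
\frac{A}{\log^2N}\ll\sum_{m\ne0}r(m)\,\varphi_m,\qquad
r(m)=\#\{(n,n')\in\La_N^2 : n-n'=m\}.
\end{equation}

\begin{rem}
This Hilbert--Schmidt estimate comes from Zygmund's uniqueness theorem for
lacunary series \cite[Ch.~V]{Zy}. The idea of applying it to many functions that
are small on one set is Nazarov's~\cite{Na}; see also~\cite{NNS}. There the
functions are translates of the given series, whereas we use its derivatives.
\end{rem}

\subsubsection*{Polynomial exponents}

Let $\La\subset P(\Z)$, where $P$ is an integer-valued polynomial of degree at
least~$2$, and let $b$ be a common denominator of the coefficients of~$P$. If
$P(k+j)-P(k)=m\ne0$, then $j$ divides~$bm$. For each such~$j$, the equation has
at most $\deg P-1$ solutions~$k$. By the divisor bound, $r(m)\le N^{o(1)}$
uniformly in $m\neq0$. Then \eqref{eq:HS} gives $A\le N^{o(1)}$, which is
incompatible with $A\ge N^\kappa$. We have proved

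\begin{thm}\label{thm:poly}
If the exponents of~\eqref{eq:f} are values of an integer-valued polynomial of
degree at least~$2$, and $f$ has positive order, then $f$ takes every complex
value infinitely often in every sector of~$\D$.
\end{thm}

\begin{rem}
The hypothesis $\rho>0$ cannot be dropped. By Jacobi's triple product formula,
\[
1+2\sum_{k\ge1}z^{k^2}=\prod_{k\ge1}(1-z^{2k})(1+z^{2k-1})^2 ,
\]
so this unbounded function of order~$0$ has no zero in~$\D$.
\end{rem}

\subsubsection*{Integer parts of powers}

Now let $n_k=\lfloor k^\alpha\rfloor$ with $\alpha>1$, and put
\[
\gamma=1/\alpha,\qquad\De=N^{1-\gamma}.
\]
The elements of $\La_N$ have indices $k\asymp N^\gamma$ and consecutive gaps
$\asymp\De$. Suppose that two of them satisfy $n_{k+j}-n_k=m>0$. Then
$j\asymp m/\De$, and $(k+j)^\alpha-k^\alpha$ is within $1$ of~$m$. As a function
of~$k$, this expression has derivative $\asymp jN^{1-2\gamma}$. Each $j$ therefore
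accounts for $O(1+N^{2\gamma-1}/j)$ values of~$k$, and
\[
r(m)\ll N^{2\gamma-1}+|m|/\De .
\]
Also $r(m)=0$ for $|m|>N/c$, and a dyadic decomposition in~\eqref{eq:phi} gives
$\sum_{|m|\le N/c}|m|\varphi_m\ll y^{-1}\log N$. So \eqref{eq:HS} becomes
\[
\frac A{\log^2N}\ll N^{2\gamma-1}+\frac{N^\gamma\log N}{A},
\]
which forces
\begin{equation}\label{eq:k1}
\kappa\le\max\big(2\gamma-1,\ \gamma/2\big).
\end{equation}

\section{A bound on the order that is uniform in $\alpha$}

As $\alpha\to1$, the inequality~\eqref{eq:k1} becomes empty. Its proof, however,
did not use the exponential precision of~\eqref{eq:small}. We now exploit this
precision, together with the fact that $\La$ is locally contained in a thin
periodic set, to show that
\begin{equation}\label{eq:k2}
\kappa\le\frac{1+2\gamma}{4}\qquad\text{for}\quad1<\alpha<2 .
\end{equation}

Suppose, on the contrary, that $\eps=\kappa-(1+2\gamma)/4$ is positive, and put
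$Q=(N\De^2)^{1/4}$. Then
\begin{equation}\label{eq:Q}
yQ\ge N^\eps,\qquad Q/\De=N^{(2\gamma-1)/4}\to\infty,\qquad
Q^2=\De\sqrt N\le N,\qquad A\ge\sqrt N .
\end{equation}

\subsubsection*{Local periodicity}

Fix $n\in\La_N$ and let $\omega_n=\gamma n^{\gamma-1}\asymp1/\De$. Dirichlet's
theorem provides a reduced fraction $a/q$, whose denominator we also denote
by~$q_n$, such that
\begin{equation}\label{eq:dir}
1\le q\le Q,\qquad\Big|\omega_n-\frac aq\Big|\le\frac1{qQ}.
\end{equation}
Since $Q/\De\to\infty$, we have $a\asymp q/\De$. In particular $a\ge1$ and
$q\gg\De$.

Put $W=qQ/\De\le\sqrt N$. If $n'\in\La_N$ and $|n'-n|\le W$, then Taylor's
formula gives
\[
n'^{\,\gamma}-n^\gamma=\omega_n(n'-n)+O(W^2N^{\gamma-2})
=\frac aq\,(n'-n)+O(1/\De).
\]
On the other hand, $n^\gamma$ and $n'^{\,\gamma}$ are both within $O(1/\De)$ of
integers. So there is a positive integer $L\asymp q/\De$ such that, for all
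these~$n'$,
\begin{equation}\label{eq:res}
a(n'-n)\ \text{is congruent modulo $q$ to an integer in $[-L,L]$.}
\end{equation}

\subsubsection*{Estimate of one Fourier coefficient}

Let $J=\lfloor cyW\rfloor$. By~\eqref{eq:Q}, $J\gg N^\eps L$. Let $\sigma$ be the
$J$-fold convolution of the uniform probability measure on $[-cy/J,\,cy/J]$. It
is supported in $[-cy,cy]$, and $|\hat\sigma(\xi)|\le\ee^{-J}$ for $|\xi|\ge W$.

Given $g\in S$ of norm~$1$, put $g_0=\big(\ex(-n\,\cdot)\,g\big)*\sigma$. Then
\[
\int_\T g_0=\hat g(n),\qquad\|g_0\|\le1,\qquad
|g_0|\le\ee^{-A/20}\ \text{on $E$.}
\]
Let $g_1$ be the part of $g_0$ with frequencies in $[-W,W]$, so that
$|g_0-g_1|\ll N\ee^{-J}$ everywhere. By~\eqref{eq:res}, for each $x\in\T$ there is
a Laurent polynomial~$\pi_x$, with exponents in $[-L,L]$, such that
\[
g_1(x+ja/q)=\pi_x\big(\ex(j/q)\big)\qquad(j\in\Z).
\]

Let $X_q$ be the set of $x\in\T$ for which fewer than $|E|\,q/2$ of the $q$ points
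$x+j/q$ belong to~$E$. Since $a$ is prime to~$q$, these are also the points
$x+ja/q$. For large~$N$ we have $|E|\,q/2\ge2L+1$. If $x\notin X_q$, we can
therefore recover $\pi_x(1)$ by Lagrange interpolation from $2L+1$ nodes that
correspond to points of~$E$. The nodes are $q$th roots of unity, at mutual
distance at least $4/q$, and so
\[
|g_1(x)|\le(2L+1)\,q^{2L}\big(\ee^{-A/20}+O(N\ee^{-J})\big).
\]
Here $L\log N=o(J)$. Also $L\log N=o(A)$, because $L\ll N^{1/4}$. Hence
$|g_0|\le1/N$ outside~$X_q$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:coef}
|\hat g(n)|\le N^{-1}+|X_{q_n}|^{1/2}.
\end{equation}

\subsubsection*{Summation over the frequencies}

The function $x\mapsto q^{-1}\sum_{j\bmod q}1_E(x+j/q)$ has mean $|E|$ and
variance $\sum_{m\ne0,\ q\mid m}\varphi_m$. By Chebyshev's inequality, $|X_q|$ is
at most a constant times this variance. Moreover
\[
\dim S=\sum_{n\in\La_N}\ \max_{g\in S,\ \|g\|=1}|\hat g(n)|^2 ,
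\]
as one sees by expanding in an orthonormal basis of~$S$. With~\eqref{eq:coef},
this yields
\begin{equation}\label{eq:dim}
\dim S\ll1+\sum_{m\ne0}\varphi_m\cdot\#\{n\in\La_N : q_n\mid m\}.
\end{equation}

The numbers $\omega_n$ are spaced $\gg1/N$ apart. For a given~$q$, there are
$O(q/\De)$ possible numerators in~\eqref{eq:dir}. Since $qQ\le N$, each of them
serves $O(N/(qQ))$ values of~$n$. Thus each denominator occurs
$O(N/(\De Q))=O(A/\De)$ times. By the divisor bound, the terms of~\eqref{eq:dim}
with $|m|\le N^2$ contribute at most $N^{o(1)}A/\De$. By~\eqref{eq:phi}, the other
terms contribute $O\big(N/(yN^2)\big)=O(1)$. As $\De$ is a positive power of~$N$,
this contradicts $\dim S=\lfloor A/\log^2N\rfloor$, and \eqref{eq:k2} is proved.

\medskip

Since $\nu=\kappa/(1-\kappa)$ was an arbitrary number in $(0,\rho)$, the
inequalities \eqref{eq:k1} and~\eqref{eq:k2} combine to give

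\begin{thm}\label{thm:PS}
Let $\alpha>1$. A series $\sum a_kz^{\lfloor k^\alpha\rfloor}$ of order
$\rho>\rho_*(\alpha)$ has the Picard property, where
\[
\rho_*(\alpha)=
\begin{cases}
(\alpha+2)/(3\alpha-2)&\text{if\/ $1<\alpha\le6/5$,}\\
(2-\alpha)/(2\alpha-2)&\text{if\/ $6/5\le\alpha\le3/2$,}\\
1/(2\alpha-1)&\text{if\/ $\alpha\ge3/2$.}
\end{cases}
\]
In particular, order at least~$3$ is sufficient for every $\alpha>1$.
\end{thm}

Note that $\rho_*(\alpha)$ is always less than half of the classical bound
$1/(\alpha-1)$.

\section{Series without zeros}

Both examples of this section are limits of polynomials, obtained by the same
procedure. Fix $0<\rho<\infty$. Let $\mathcal P$ be a class of polynomials without
zeros in~$\overline\D$, containing the constant~$2$. Suppose that to each
$p\in\mathcal P$ and each large integer~$M$ we can attach a polynomial
$p_M\in\mathcal P$ and a point $z_M\in\D$ in such a way that, as $M\to\infty$:
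\begin{enumerate}
\item[(a)] $p_M-p$ has only exponents $\ge M$, and tends to~$0$ uniformly on the
disc $|z|\le1-M^{-1}\log^2M$;
\item[(b)] $\log^+|p_M(z)|=o\big((1-|z|)^{-\rho}\big)$ uniformly on the rest
of~$\D$;
\item[(c)] $|z_M|\to1$ and $\log|p_M(z_M)|\ge(1-|z_M|)^{-\rho+o(1)}$.
\end{enumerate}

Start from $p=2$ and repeat the operation $p\mapsto p_M$, with $M$ increasing
fast enough. By (a) and~(b), the inequality $\log|p(z)|<(1-|z|)^{-\rho}$ is
preserved on~$\D$. By~(a), we can also arrange that the $j$th step changes the
polynomial by at most $2^{-j}$ on the disc $|z|\le1-1/j$ and at the points $z_M$
of the earlier steps. The limit $f$ is then analytic in~$\D$, and its exponents
are those of the successive polynomials. It satisfies $f(0)=2$, so it has no zero
by Hurwitz's theorem. By~(c), its order is exactly~$\rho$.

\subsection*{The density condition}

Let $\mathcal P$ consist of all polynomials without zeros in~$\overline\D$. Put
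$A=M^\rho(\log M)^{-2\rho-1}$, and let $P(w)$ be the Taylor polynomial of
$\ee^{Aw}$ of degree $\lceil10A\rceil$. By Cauchy's inequalities on the circle
$|w|=\ee$, the remainder is $O(\ee^{-7A})$ on~$\overline\D$. Thus
$P(w)=\ee^{Aw}(1+o(1))$ there, and (a)--(c) hold with
\[
p_M(z)=p(z)\,P(z^M),\qquad z_M=1-1/M .
\]

Let $\theta=\rho/(1+\rho)$. Below~$M$, the polynomials $p_M$ and $p$ have the same
exponents. For $t\ge M$, the number of exponents of $p_M$ in $[0,t]$ is at most a
constant, depending on~$p$, times
\[
\min(t/M,A)\le(t/M)^\theta A^{1-\theta}
=t^\theta\,(A/M^\rho)^{1/(1+\rho)}=o(t^\theta).
\]
We can therefore keep this number at most $t^\theta$, for all $t\ge1$, throughout
the construction. Since $\theta\le1-\beta$ means $\rho\le(1-\beta)/\beta$, we
obtain the converse of Corollary~\ref{cor:sons}.

\begin{thm}\label{thm:dens}
Let $0<\beta<1$ and $0<\rho\le(1-\beta)/\beta$. There is a series of order~$\rho$
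that satisfies~\eqref{eq:dens} and has no zero in~$\D$.
\end{thm}

\subsection*{Separated exponents}

In the product $p(z)P(z^M)$, the small gaps of~$p$ are repeated near every
exponent of $P(z^M)$. This can be avoided, at some cost in the order.

\begin{thm}\label{thm:sep}
Let $0<\beta<1$ and $0<\rho\le(1-\beta)/(1+\beta)$. There is a series~\eqref{eq:f}
of order~$\rho$ such that $|f|\ge1$ on~$\D$ and
$(n_{k+1}-n_k)/n_k^\beta\to\infty$.
\end{thm}

This time $\mathcal P$ is the class of polynomials with $|p|>1$
on~$\overline\D$. We shall take $p_M(z)=F(z,z^M)$, where
\begin{equation}\label{eq:F}
F(z,w)=p(z)+\sum_{m\ge1}c_m\,z^{k(m)}w^m
\end{equation}
is a polynomial in which each positive power of~$w$ carries a \emph{single} power
of~$z$. First we build a polynomial of this form that is almost independent
of~$z$ near $w=1$. Then we add a high peak at that point. All constants below may
depend on~$p$, but not on~$M$.

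\subsubsection*{Deformation of $p$ to a constant}

A branch of $\log p$ has positive real part on~$\overline\D$. Hence
$\psi=(\log p-1)/(\log p+1)$ satisfies $|\psi|<1$ there. Put
\[
\Phi(z,\chi)=\exp\frac{1+(1-\chi)\psi(z)}{1-(1-\chi)\psi(z)},
\qquad\text{so that}\quad\Phi(z,0)=p(z),\quad\Phi(z,1)=\ee .
\]
For some $\delta\in(0,1/10)$, this function is analytic near the closed bidisc
$\{|z|\le1,\ |1-\chi|\le1+\delta\}$ and satisfies $|\Phi|\ge1+4\delta$ on it.
Approximating $(\Phi-p)/\chi$ by a polynomial, we find polynomials
$h_0,\dots,h_{K-1}$ with $h_k(0)=0$ such that, on this bidisc,
\begin{equation}\label{eq:Phi}
\Big|\Phi(z,\chi)-p(z)-\sum_{k<K}z^kh_k(\chi)\Big|\le\delta .
\end{equation}

For $\tau<1$ close to~$1$, let $\chi_\tau(w)=(1-\tau)w/(1-\tau w)$. Then
$\chi_\tau(0)=0$ and $\chi_\tau(1)=1$, and on~$\overline\D$ we have
$|\chi_\tau|\le1$ and $|1-\chi_\tau|\le2/(1+\tau)\le1+\delta$. As $\tau\to1$, the
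functions $H_k=h_k\circ\chi_\tau$ stay bounded on~$\overline\D$ and tend to~$0$
uniformly outside any neighbourhood of~$1$.

\subsubsection*{Separation of the spectra by Gauss sums}

Let $\ell\equiv1\pmod K$ be a prime, and let $\Gamma_0,\dots,\Gamma_{K-1}$ be the
cosets of the $K$th powers in $(\Z/\ell\Z)^\times$. The periodic function
$K\,1_{\Gamma_k}$ is a sum of $K$ Dirichlet characters with unimodular
coefficients. Gauss sums have modulus at most $\sqrt\ell$, so its Fourier
expansion is
\[
K\,1_{\Gamma_k}(m)=\sum_{a\bmod\ell}\theta_{k,a}\,\ex(am/\ell),\qquad
\theta_{k,0}=1-\frac1\ell,\qquad
|\theta_{k,a}|\le\frac K{\sqrt\ell}\quad(a\ne0).
\]
Multiplying the $m$th Taylor coefficient of $H_k$ by $K\,1_{\Gamma_k}(m)$ produces
the function
\[
H_k^*(w)=\sum_{a\bmod\ell}\theta_{k,a}\,H_k\big(\ex(a/\ell)\,w\big).
\]
The $H_k^*$ vanish at~$0$ and have pairwise disjoint sets of exponents. A small
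enough neighbourhood of~$1$ contains at most one of the points $\ex(a/\ell)w$,
whatever $w$ is. Therefore
\[
\limsup_{\tau\to1}\ \sup_{\overline\D}|H_k^*-H_k|
\le\frac K{\sqrt\ell}\,\sup_{\overline\D}|h_k| .
\]

Choose $\ell$ large, then $\tau$ close to~$1$, and then truncate the $H_k^*$, which
are analytic near~$\overline\D$, at a large degree~$m_0$. In view
of~\eqref{eq:Phi}, this turns $p(z)+\sum_kz^kH_k^*(w)$ into a polynomial~$F_0$ of
the form~\eqref{eq:F}, with $0\le k(m)<K$, such that
$|F_0(z,w)-\Phi(z,\chi_\tau(w))|\le2\delta$ on~$\overline\D^2$. Consequently there
is a neighbourhood $V$ of~$1$ in~$\overline\D$ for which
\begin{equation}\label{eq:F0}
|F_0|\ge1+2\delta\ \text{ on $\overline\D^2$},\qquad
|F_0-\ee|\le3\delta\ \text{ on $\overline\D\times V$.}
\end{equation}

\subsubsection*{The peak}

For a small constant $\eta\in(0,1)$ and a large parameter~$A$, put
\[
g(w)=\frac{\eta}{1+\eta/A-w}.
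\]
On~$\overline\D$ we have $\operatorname{Re}g>0$ and
$|g|\le\min\big(A,\ \eta/|1-w|\big)$. Let $\Pi(w)$ be the sum of the Taylor terms
of $\ee^{g(w)}$ with degrees in the interval $(m_0,\,10A^2/\eta]$.

By Cauchy's inequalities on $|w|=1/2$, the terms of degree at most~$m_0$ add up
to $1+O(\eta)$ on~$\overline\D$, uniformly in~$A$. On the circle
$|w|=1+\eta/(2A)$ we have $|g|\le2A$, so the terms of degree greater than
$10A^2/\eta$ add up to $o(1)$ on~$\overline\D$ as $A\to\infty$. We can thus fix
$\eta$ so that, for all large~$A$,
\[
|\Pi-(\ee^g-1)|\le\delta/10\ \text{ on $\overline\D$},\qquad
|\ee^g-1|\le\delta/10\ \text{ on $\overline\D\setminus V$.}
\]

The polynomial $F=F_0+\ee\,\Pi$ is again of the form~\eqref{eq:F}. For
$w\notin V$, \eqref{eq:F0} gives $|F|\ge1+\delta$. For $w\in V$, it gives
$|F-\ee^{1+g}|\le4\delta$, whence $|F|\ge|\ee^g|>1$. So $|F|>1$
on~$\overline\D^2$. The same estimates show that
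\begin{align}
\log|F(z,w)|&\le O(1)+\min\Big(A,\ \frac1{1-|w|}\Big)
&&\text{on $\overline\D^2$,}\label{eq:Fup}\\
\log|F(z,w)|&\ge\eta A/2&&\text{for $1-1/A\le w\le1$.}\label{eq:Flow}
\end{align}

\subsubsection*{End of the proof of Theorem~\ref{thm:sep}}

Note that $\rho<1$, and take
\[
A=\frac{M^{\rho/(1-\rho)}}{\log M},\qquad
p_M(z)=F(z,z^M),\qquad z_M=1-\frac1{AM}.
\]
By~\eqref{eq:Fup} and Schwarz's lemma, $F(z,w)-p(z)=O(|w|)$ for $|w|\le1/2$. This
gives~(a). Next let $t=1-|z|\le M^{-1}\log^2M$. Since
$1-|z|^M\ge\frac12\min(Mt,1)$, the bound~\eqref{eq:Fup} yields
\[
\log|p_M(z)|\le O(1)+\min\Big(A,\frac2{Mt}\Big)
\le O(1)+A^{1-\rho}\Big(\frac2{Mt}\Big)^{\rho}=o(t^{-\rho}),
\]
which is~(b). Property~(c) follows from~\eqref{eq:Flow}, because
$A=(AM)^{\rho+o(1)}$.

The new exponents $mM+k(m)$ are at distance at least $M-O(1)$ from each other and
from those of~$p$. They have size $O(A^2M)$, and
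\[
(A^2M)^\beta=M^{\beta(1+\rho)/(1-\rho)}(\log M)^{-2\beta}=o(M),
\]
since $\beta(1+\rho)\le1-\rho$. Taking $M$ large enough at each step, we get the
gap condition. The inequality $|f|\ge1$ holds in the limit. \qed

\begin{cor}\label{cor:reg}
Let $\alpha>1$ and $0<\rho\le1/(2\alpha-1)$. There is a series~\eqref{eq:f} of
order~$\rho$, without zeros in~$\D$ and with all $a_k\ne0$, such that
\[
n_k=\big(k+O(1)\big)^\alpha,\qquad n_{k+1}-n_k\asymp k^{\alpha-1}.
\]
\end{cor}

To see this, apply Theorem~\ref{thm:sep} with $\beta=1-1/\alpha$. As $n$ runs over
the exponents of the resulting series, the gaps between the numbers
$n^{1/\alpha}$ tend to infinity. For each large such~$n$, let $k$ be an integer
nearest to $n^{1/\alpha}$, and put $n$ in place of $\lfloor k^\alpha\rfloor$ in the
sequence of integer parts. Adjoin the finitely many small exponents. This gives a
sequence of the required kind. To its members that do not yet occur in the
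series, assign non-zero coefficients whose moduli have sum less than~$1/2$. The
order is unchanged, and the new function has modulus at least $1/2$.

\begin{rem}
The device of giving each monomial of a low-frequency polynomial its own set of
high frequencies appears in the work of Kozma and Olevskii~\cite{KO} on
approximation in measure. Here the approximation has to be uniform, and the Gauss
sums serve this purpose.
\end{rem}

\begin{rem}
Theorem~\ref{thm:dens} with Corollary~\ref{cor:sons} settles the question under
the hypothesis~\eqref{eq:dens}, and Theorem~\ref{thm:poly} settles it for
polynomial exponents. Two ranges are not decided here. One is
$n_k=\lfloor k^\alpha\rfloor$ with $\alpha\notin\Z$ and
$0<\rho\le\rho_*(\alpha)$. The other is the hypothesis $n_{k+1}-n_k\ge n_k^\beta$
with $(1-\beta)/(1+\beta)<\rho\le(1-\beta)/\beta$. For $\alpha\ge3/2$,
Corollary~\ref{cor:reg} shows that the bound of Theorem~\ref{thm:PS} cannot be
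lowered by any argument that applies to all sequences $n_k=(k+O(1))^\alpha$ with
gaps of order~$k^{\alpha-1}$.
\end{rem}

\end{document}
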